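\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\barast}{\mathbin{\overline{*}}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of Kawashima's relation\\ among multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the product formula for
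Kawashima's Newton series, and hence of all his quadratic relations among
multiple zeta values (MZV's). By Pascal's rule and induction, the two sides
of the formula differ by a periodic function, and by Liouville's theorem
this function is zero.
\end{abstract}
\noindent\textbf{keywords} multiple zeta value, Kawashima's relation,
difference equation

\section{Introduction}
The multiple zeta value (MZV) attached to positive integers
$k_1,\ldots,k_p$ with $k_p\ge2$ is the number
\[
 \zeta(k_1,\ldots,k_p)=\sum_{0<n_1<\cdots<n_p}\frac1{n_1^{k_1}\cdots n_p^{k_p}}.
\]
Kawashima \cite{K1} found a large class of quadratic relations among these
numbers. Its linear part contains the duality and Ohno's relation
\cite{K1,O}, the quasi-derivation relation \cite{T} and the cyclic sum
formula \cite{TW}. The purpose of this paper is to simplify the proof of
Kawashima's theorem.

Let us recall the statement. For a multi-index
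$\bmu=(\mu_1,\ldots,\mu_p)$ and $n\in\N=\{0,1,2,\ldots\}$, put
\[
 S_{\bmu}(n)=\sum_{0<n_1\le\cdots\le n_p\le n}\frac1{n_1^{\mu_1}\cdots n_p^{\mu_p}},
 \qquad
 F_{\bmu}(z)=\sum_{n=0}^\infty(-1)^n(\nabla S_{\bmu})(n)\binom zn,
\]
where $(\nabla a)(n)=\sum_{k=0}^n(-1)^k\binom nk a(k)$. The theorem
\cite[Theorem 5.3]{K1} says that these Newton series, which converge for
$\re z>-1$, satisfy
\begin{equation}\label{eq:F}
 F_v(z)F_w(z)=F_{v\barast w}(z)\qquad(\re z>-1)
\end{equation}
for all linear combinations $v$, $w$ of non-empty multi-indices. In terms of
Taylor coefficients, this is Kawashima's relation \cite[Corollary 5.4]{K1}:
\begin{equation}\label{eq:rel}
 \sum_{\substack{k+l=m\\k,l\ge1}}
 \zeta\bigl(u\sigma(v)\circledast\one_k\bigr)\,
 \zeta\bigl(u\sigma(w)\circledast\one_l\bigr)
 =\zeta\bigl(u\sigma(v*w)\circledast\one_m\bigr)\qquad(m\ge1).
\end{equation}
The notation is explained in Section \ref{sec:indices}. For $v=w=(1)$, the
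cases $m=1$ and $m=2$ are
\[
 0=\zeta(1,2)-\zeta(3),\qquad
 \zeta(2)^2=2\zeta(1,1,2)+\zeta(2,2)-\zeta(1,3).
\]

Our proof runs as follows. We start from a Newton series $G_v(z)$ whose
Taylor coefficients are visibly the numbers in (\ref{eq:rel}), up to sign.
Pascal's rule gives
\begin{equation}\label{eq:intro}
 G_{(\bmu,k)}(z)-G_{(\bmu,k)}(z-1)=z^{-k}G_{\bmu}(z-1)
\end{equation}
(Proposition \ref{prop:diff}). This matches the recursive definition of the
harmonic product $*$. So, in an induction on the length, the function
$G_{\bmu}G_{\bnu}-G_{\bmu*\bnu}$ has period $1$. Estimating the series term
by term shows that it is $O(y^2e^{\pi|y|})$, where $y=\operatorname{Im}z$,
and this growth is too slow for a non-constant entire function of period
$1$. The function vanishes at $0$, so it vanishes identically (Theorem
\ref{th:main}). Both (\ref{eq:F}) and (\ref{eq:rel}) follow at once.

We compare this with earlier proofs. Kawashima finds an explicit formula for
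all higher differences of finite multiple harmonic sums. He uses it to verify
a criterion for a product of Newton series to be a Newton series, and then
applies the uniqueness theorem for such series. Kaneko and Yamamoto
\cite{KY} deduce (\ref{eq:rel}) from the double shuffle relation, the
regularization theorem and the duality. Kaneko, Xu and Yamamoto \cite{KXY}
extend the regularization theorem to MZV's of Hurwitz type, express
$F_{\bmu}$ by regularized values, and conclude with the Hopf algebra
structure of the harmonic algebra. In \cite[Section 4]{KXY} they indicate a
shorter route to that expression. It starts from a recursive series, which
Yamamoto \cite{Y} had identified with $F_{\bmu}$ by means of a multiple
integral. Hirose, Maesaka, Seki and Watanabe \cite{HMSW} prove a version of
the relation for modified finite sums and pass to the limit.

The proof below needs no integral representation, regularization, Hopf
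algebra or finite analogue, and no general theorem on Newton series. The
formula of Hoffman and Kawashima \cite{H,K1} for the binomial transform of a
multiple harmonic sum is not an input either: an equivalent form of it
comes out of (\ref{eq:intro}). Beyond the first properties of holomorphic
functions, the only analytic fact we use is Euler's product for $\sinh$.
We do not recover the additional results of \cite{KY,KXY,HMSW}.

Several ingredients have appeared before. The series $G_v$ occurs in the last
remark of \cite[Section 5]{K1}. The closest earlier work is \cite[Section
2.5]{Y}, where the counterpart of (\ref{eq:intro}) for $F_{\bmu}$ is derived
from the integral and the recursive series mentioned above. Our direct
derivation lowers the last entry one unit at a time, as is done at integer
points in \cite{K2}, by a telescoping of the kind used in \cite{SY}. Applying
Liouville's theorem to a periodic function is the idea behind Wielandt's
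characterization of the gamma function \cite{R}, and difference equations
and periodic functions were used for Hurwitz multizeta functions in
\cite{B}. What we add is the observation that (\ref{eq:intro}) and a
sufficient bound can both be read directly from the Newton series, and that
together they already imply the theorem.

The proof is complete at the end of Section \ref{sec:main}. In Section
\ref{sec:ohno} we include a brief version of the known algebraic argument
showing that (\ref{eq:rel}) contains the duality and Ohno's relation. The
count of the linear relations in \cite[Section 6]{K1} is a separate
algebraic result, which we do not revisit.

\section{Multi-indices}\label{sec:indices}
Let $I$ be the set of non-empty finite sequences of positive integers, and
let $\tI=I\cup\{\emptyset\}$. Elements of $\tI$ are called multi-indices, and
$l(\bmu)$ denotes the number of entries of $\bmu$. Let $V$ and $\tV$ be the
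$\Q$-vector spaces with bases $I$ and $\tI$. Everything defined for
multi-indices is extended linearly or bilinearly.

We write $(\bmu,k)$ for $\bmu$ followed by the entry $k$, and $\one_m$ for
$(1,\ldots,1)$ with $m$ entries. For $\bmu\in I$, we obtain $\bmu^+$ by
adding $1$ to the last entry. We write $\blambda\ge\bmu$ if $\blambda$ is a
refinement of $\bmu$, that is, if $\bmu$ arises from $\blambda$ by changing
some commas (possibly none) into plus signs. As in \cite{K1}, put
\[
 \sigma(\bmu)=(-1)^{l(\bmu)}\bmu,\qquad
 u(\bmu)=\sum_{\blambda\ge\bmu}\blambda,\qquad
 d(\bmu)=\sum_{\blambda\le\bmu}\blambda.
\]
The harmonic product $*$ has unit $\emptyset$ and is determined by
\begin{equation}\label{eq:harm}
 (\bmu,k)*(\bnu,l)=\bigl(\bmu*(\bnu,l),k\bigr)+\bigl((\bmu,k)*\bnu,l\bigr)
 +(\bmu*\bnu,k+l).
\end{equation}
The product $\barast$ is defined in the same way, with a minus sign before
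the last term. We also put $(\bmu,k)\circledast(\bnu,l)=(\bmu*\bnu,k+l)$.

For $\bmu=(\mu_1,\ldots,\mu_p)\in I$ and $n\in\N$, let
\[
 A_{\bmu}(n)=\sum_{0<n_1<\cdots<n_p\le n}\frac1{n_1^{\mu_1}\cdots n_p^{\mu_p}},
 \qquad
 a_{\bmu}(n)=\sum_{0<n_1<\cdots<n_p=n}\frac1{n_1^{\mu_1}\cdots n_p^{\mu_p}}.
\]
(Our $a_{\bmu}(n)$ is $a_{\bmu}(n-1)$ in \cite{K1}.) We set
$A_\emptyset=S_\emptyset=1$, $a_\emptyset(0)=1$, and $a_\emptyset(n)=0$ for
$n\ge1$. Sorting the summation variables by size gives the familiar rules
\begin{equation}\label{eq:rules}
 S_v=A_{d(v)},\quad A_vA_w=A_{v*w},\quad S_vS_w=S_{v\barast w},\quad
 a_va_w=a_{v\circledast w}
\end{equation}
for $v,w\in V$. The coefficients of our Newton series will be
\[
 c_v(n)=a_{u\sigma(v)}(n)\qquad(v\in\tV,\ n\in\N).
\]
Since $0\le a_{\blambda}(n)\le(1+\log n)^{l(\blambda)}/n$ for $n\ge1$, we have
\begin{equation}\label{eq:c}
 c_v(n)=O(n^{-1+\varepsilon})\qquad\text{for every }\varepsilon>0.
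\end{equation}

\begin{lemma}\label{lem:rec}
For $\bmu\in\tI$, $k\ge1$ and $n\in\N$, we have
\[
 n\,c_{(\bmu,1)}(n)=-\sum_{0\le m<n}c_{\bmu}(m),\qquad
 n\,c_{(\bmu,k+1)}(n)=\sum_{0\le m\le n}c_{(\bmu,k)}(m).
\]
\end{lemma}
\begin{proof}
The refinements of $(\bmu,1)$ are the $(\blambda,1)$ with $\blambda\ge\bmu$.
Those of $(\bmu,k+1)$ are the $(\blambda,1)$ and the $\blambda^+$ with
$\blambda\ge(\bmu,k)$. Now use
$n\,a_{(\blambda,1)}(n)=\sum_{0\le m<n}a_{\blambda}(m)$ and
$n\,a_{\blambda^+}(n)=a_{\blambda}(n)$. The minus sign comes from $\sigma$.
\end{proof}

\section{The Newton series}\label{sec:newton}
We write $z=x+iy$ with $x$, $y$ real. For $v\in\tV$, define
\[
 G_v(z)=\sum_{n=0}^\infty c_v(n)\,b_n(z),\qquad b_n(z)=(-1)^n\binom zn.
\]
Then $G_\emptyset=1$, and $G_v(0)=c_v(0)=0$ for $v\in V$. For $n\ge1$ we have
\begin{equation}\label{eq:b}
 b_n(z)=-\frac zn\prod_{j=1}^{n-1}\Bigl(1-\frac zj\Bigr)
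 =\sum_{m\ge1}a_{\one_m}(n)(-z)^m.
\end{equation}
From $|1-z/j|^2=1-2x/j+|z|^2/j^2\le\exp(-2x/j+|z|^2/j^2)$ we get
\begin{equation}\label{eq:bsize}
 b_n(z)=O(n^{-1-x})\qquad(n\to\infty),
\end{equation}
uniformly for bounded $z$. By (\ref{eq:c}) and (\ref{eq:bsize}), the series
$G_v(z)$ converges absolutely and locally uniformly for $x>-1$, and is
holomorphic there.

\begin{proposition}\label{prop:bound}
For $v\in V$ there is a constant $C_v$ such that
$|G_v(z)|\le C_v|z|e^{\pi|y|/2}$ in the strip $0\le x\le1$.
\end{proposition}
\begin{proof}
In this strip $|1-z/j|^2\le1+y^2/j^2$, and
\[
 \prod_{j=1}^\infty\Bigl(1+\frac{y^2}{j^2}\Bigr)=\frac{\sinh\pi y}{\pi y}\le e^{\pi|y|}.
\]
So (\ref{eq:b}) gives $|b_n(z)|\le|z|e^{\pi|y|/2}/n$ for $n\ge1$. Take
$C_v=\sum_{n\ge1}|c_v(n)|/n$, which is finite by (\ref{eq:c}).
\end{proof}

For a function $f$, put $\delta f(z)=f(z)-f(z-1)$.

\begin{proposition}\label{prop:diff}
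For $\bmu\in\tI$, $k\ge1$ and $x>0$, we have
\[
 \delta G_{(\bmu,k)}(z)=z^{-k}G_{\bmu}(z-1).
\]
\end{proposition}
\begin{proof}
Pascal's rule says that $b_n(z)=b_n(z-1)-b_{n-1}(z-1)$ for $n\ge1$. Hence,
for all $n,m\in\N$,
\[
 z\,\delta b_n(z)=n\,b_n(z)\qquad\text{and}\qquad
 \sum_{n>m}b_n(z)=-b_m(z-1).
\]
Here the first identity uses $z\binom{z-1}{n-1}=n\binom zn$, and the second
is a telescoping sum in which $b_n(z-1)=O(n^{-x})$ tends to $0$. By the
first, $z\,\delta G_v(z)=\sum_n n\,c_v(n)b_n(z)$. We insert Lemma
\ref{lem:rec}, interchange the sums and apply the second:
\begin{align*}
 z\,\delta G_{(\bmu,1)}(z)
 &=-\sum_{m\ge0}c_{\bmu}(m)\sum_{n>m}b_n(z)=G_{\bmu}(z-1),\\
 z\,\delta G_{(\bmu,k+1)}(z)
 &=\sum_{m\ge0}c_{(\bmu,k)}(m)\sum_{n\ge m}b_n(z)=\delta G_{(\bmu,k)}(z).
\end{align*}
The double series converge absolutely by (\ref{eq:bsize}), because
$\sum_{m\le n}|c_v(m)|=O(n^\varepsilon)$ for every $\varepsilon>0$. The
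proposition follows by induction on $k$.
\end{proof}

\section{Kawashima's relation among multiple zeta values}\label{sec:main}
We use Liouville's theorem in the following standard form.

\begin{lemma}\label{lem:per}
Let $D(z)$ be holomorphic for $x>-1$, with $\delta D(z)=0$ for $x>0$. If
$D(z)=o(e^{2\pi|y|})$ as $|y|\to\infty$, uniformly for $0\le x\le1$, then
$D$ is constant.
\end{lemma}
\begin{proof}
By periodicity, $D(z)=g(q)$, where $q=e^{2\pi iz}$ and $g$ is holomorphic on
$\C\setminus\{0\}$. Since $|q|=e^{-2\pi y}$, we have $qg(q)\to0$ as $q\to0$
and $g(q)/q\to0$ as $q\to\infty$. So the singularities at $0$ and $\infty$
are removable, and $g$ is constant.
\end{proof}

\begin{theorem}\label{th:main}
For $v,w\in\tV$ and $\re z>-1$, we have $G_v(z)G_w(z)=G_{v*w}(z)$.
\end{theorem}
\begin{proof}
We show that $D=G_{\balpha}G_{\bbeta}-G_{\balpha*\bbeta}$ vanishes for all
$\balpha,\bbeta\in\tI$, by induction on $l(\balpha)+l(\bbeta)$. This is
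clear if one of them is empty, so let $\balpha=(\bmu,k)$ and
$\bbeta=(\bnu,l)$. Any two functions satisfy
\[
 \delta(fg)(z)=\delta f(z)\,g(z-1)+f(z-1)\,\delta g(z)+\delta f(z)\,\delta g(z).
\]
Hence Proposition \ref{prop:diff} and the induction hypothesis give, for $x>0$,
\[
 \delta(G_{\balpha}G_{\bbeta})(z)
 =\frac{G_{\bmu*\bbeta}(z-1)}{z^k}+\frac{G_{\balpha*\bnu}(z-1)}{z^l}
 +\frac{G_{\bmu*\bnu}(z-1)}{z^{k+l}}.
\]
By (\ref{eq:harm}) and Proposition \ref{prop:diff}, the right-hand side is
$\delta G_{\balpha*\bbeta}(z)$. Thus $\delta D=0$. By Proposition
\ref{prop:bound}, $D(z)=O(y^2e^{\pi|y|})$ as $|y|\to\infty$ in the strip
$0\le x\le1$. So $D$ is constant by Lemma \ref{lem:per}, and $D(0)=0$.
\end{proof}

\begin{corollary}\label{cor:rel}
The relation $(\ref{eq:rel})$ holds for all $v,w\in V$ and $m\ge1$. In
particular, $\zeta\bigl((u\sigma(v*w))^+\bigr)=0$.
\end{corollary}
\begin{proof}
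As the series $G_v$ converges uniformly near $0$, its Taylor coefficients
can be computed term by term. By (\ref{eq:b}) and (\ref{eq:rules}), the
coefficient of $(-z)^m$ for $m\ge1$ is
\[
 \sum_{n\ge1}a_{u\sigma(v)}(n)\,a_{\one_m}(n)
 =\zeta\bigl(u\sigma(v)\circledast\one_m\bigr),
\]
and the constant term is $0$. Now compare coefficients in Theorem
\ref{th:main}. The last assertion is the case $m=1$.
\end{proof}

\begin{corollary}\label{cor:F}
For $v,w\in V$, the series $F_v(z)$ converges for $\re z>-1$, and
$(\ref{eq:F})$ holds.
\end{corollary}
\begin{proof}
For $n\ge1$ we have $\delta A_{(\bmu,k)}(n)=n^{-k}A_{\bmu}(n-1)$, which is
the recursion of Proposition \ref{prop:diff}. Since $A_v(0)=G_v(0)$ and
$A_\emptyset=G_\emptyset$, induction on $n$ gives
$A_v(n)=G_v(n)=(\nabla c_v)(n)$ for all $v\in\tV$. Binomial inversion
($\nabla^2=\mathrm{id}$) turns this into $c_v=\nabla A_v$. By
(\ref{eq:rules}),
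\[
 S_v=A_{d(v)}\qquad\text{and}\qquad S_{v\barast w}=S_vS_w=A_{d(v)*d(w)}.
\]
Therefore $F_v=G_{d(v)}$ and $F_{v\barast w}=G_{d(v)*d(w)}$ term by term,
and Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}
The function $\sin\pi z$ vanishes on $\N$ and is $O(e^{\pi|y|})$. So the
crude bound of Proposition \ref{prop:bound} would not suffice if we knew
only that $D$ vanishes on $\N$. Periodicity raises the critical exponent from
$\pi$ to $2\pi$, and this is why no finer estimate is needed.
\end{remark}

\section{The duality and Ohno's relation}\label{sec:ohno}
Nothing in this section is used above, and its ideas are not new. The
identity (\ref{eq:anti}) is the antipode formula for quasi-symmetric
functions \cite{MR}, applied as in \cite[Section 7]{K1}. The map $\Delta$
comes from \cite{IKZ}; for its connection with Kawashima's relation see
\cite{T,HMO}.

Identify $\bmu$ with the word $YX^{\mu_1-1}\cdots YX^{\mu_p-1}$ in
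$\Q\langle X,Y\rangle$. Then $v^+=vX$, and $u\sigma$ is the restriction of
the involutive automorphism $\varphi$ with $\varphi(X)=X+Y$ and
$\varphi(Y)=-Y$. Let $V*V$ be the span of all $v*w$ with $v,w\in V$, and put
$K=\varphi(V*V)X$. Corollary \ref{cor:rel} says that $\zeta(K)=0$. Let
$\dagger$ be the anti-automorphism that exchanges $X$ and $Y$. The duality
is the statement $\zeta(w)=\zeta(w^\dagger)$ for $w\in VX$.

\begin{proposition}\label{prop:dual}
For $w\in VX$, we have $w-w^\dagger\in K$.
\end{proposition}
\begin{proof}
We first check that, for $\bmu=(\mu_1,\ldots,\mu_p)\in I$,
\begin{equation}\label{eq:anti}
 \sum_{h=0}^p(-1)^h(\mu_1,\ldots,\mu_h)*d(\mu_p,\ldots,\mu_{h+1})=0.
\end{equation}
For commuting variables $T_1,T_2,\ldots$, the linear map
$\bmu\mapsto\sum_{n_1<\cdots<n_p}T_{n_1}^{\mu_1}\cdots T_{n_p}^{\mu_p}$ is
injective and turns $*$ into multiplication. It sends the $h$-th product in
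(\ref{eq:anti}) to the sum of $T_{n_1}^{\mu_1}\cdots T_{n_p}^{\mu_p}$ over
$n_1<\cdots<n_h$ and $n_{h+1}\ge\cdots\ge n_p$. This is $R_h+R_{h+1}$, where
$R_h$ is the sum over $n_1<\cdots<n_h\ge\cdots\ge n_p$ and $R_0=R_{p+1}=0$.
So the alternating sum vanishes.

Write $\bmu=YW(X,Y)$, and let $\overline W$ be the word $W$ read backwards.
The terms $h=0$ and $h=p$ of (\ref{eq:anti}) show that
\[
 Y\overline W(X,X+Y)-YW(X,-Y)\in V*V.
\]
Applying $\varphi$ and multiplying by $X$ on the right, we get
$w-w^\dagger\in K$ for $w=YW(X+Y,Y)X$. These elements span $VX$.
\end{proof}

We now work in $\Q\langle X,Y\rangle[[t]]$, with all maps $\Q[[t]]$-linear
and $t$-adically continuous. Let $\mathcal O$ be the algebra homomorphism
with $\mathcal O(X)=X$ and $\mathcal O(Y)=Y(1-tX)^{-1}$. The coefficient of
$t^r$ in $\mathcal O(\bmu)$ is the sum of all
$(\mu_1+e_1,\ldots,\mu_p+e_p)$ with $e_i\ge0$ and $\sum e_i=r$. Ohno's
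relation \cite{O} is the statement
$\zeta(\mathcal O(w))=\zeta(\mathcal O(w^\dagger))$ for $w\in VX$.

\begin{proposition}
For $w\in VX$, we have $\mathcal O(w)\equiv\mathcal O(w^\dagger)$ modulo
$K[[t]]$.
\end{proposition}
\begin{proof}
Put $E=(1+tY)^{-1}=\sum_{r\ge0}(-t)^r\one_r$. In the product $E*\bmu$, each
entry of $\bmu$ is preceded by any number of $1$'s and absorbs at most one
$1$, and any number of $1$'s come at the end. Hence $E*v=\Theta(v)E$ for
$v\in V$, where $\Theta$ is the algebra homomorphism with $\Theta(X)=X$ and
$\Theta(Y)=EY(1-tX)$. We have $\Theta(X+Y)=E(X+Y)$, so
$\Theta(v(X+Y))=(E*v)(X+Y)$. For $\Delta=\varphi\Theta\varphi$ this gives
\[
 \Delta(\varphi(v)X)=\varphi(E*v)X\equiv\varphi(v)X.
\]
Thus $\Delta$ is the identity on $(VX)[[t]]$ modulo $K[[t]]$.

Next, $\Delta(X)=(1-tY)^{-1}X$ and $\Delta(X+Y)=X+Y$, so
$\Delta(Y)=Y(1-t\Delta(X))$. Hence $\Delta\mathcal O$ sends $X$ to
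$(1-tY)^{-1}X$ and fixes $Y$. The homomorphism
$w\mapsto\mathcal O(w^\dagger)^\dagger$ does the same. Therefore
\[
 \mathcal O(w)\equiv\Delta\mathcal O(w)=\mathcal O(w^\dagger)^\dagger
 \equiv\mathcal O(w^\dagger),
\]
where the last step is Proposition \ref{prop:dual}.
\end{proof}

\end{document}
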